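\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\um}{\underline m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\Un}{U_{{\bf y}_n}}

\begin{document}

\begin{center}
{\bf\Large A short proof of the CLT for linear spectral statistics of large dimensional general Fisher matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
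\end{center}

\centerline{\bf Abstract}

Zheng, Bai and Yao found the Gaussian limit of the linear spectral statistics of a large Fisher matrix with arbitrary population covariance matrices. Their argument combines two earlier central limit theorems for random matrices. We give a direct proof which takes no result on random matrices as input. Starting from the deterministic equivalent of the associated matrix pencil, we insert the observations one at a time and expand the log-determinant to second order. This one expansion yields the Gaussian limit, its mean and covariance, and the absence of outlying eigenvalues. The variables may be real or complex, need not be identically distributed, and satisfy only a Lindeberg condition of order four. No truncation is needed.

\section{Introduction}

Let $B_1$ and $B_2$ be the sample covariance matrices of two independent $p$-variate samples, of sizes $n_1,n_2$ and with population covariance matrices $\Sigma_1,\Sigma_2$. Many classical criteria for comparing the samples are {\em linear spectral statistics} (LSS)
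\[
\sum_{i=1}^p f(\lambda_i)
\]
of the eigenvalues $\lambda_i$ of the {\em Fisher matrix} $B_1B_2^{-1}$; see \cite{And}. The size of a test of $\Sigma_1=\Sigma_2$ depends on their law under this hypothesis. Its power depends on their law for unequal $\Sigma_1$ and $\Sigma_2$.

When $p$ grows in proportion to the sample sizes, the basic result on LSS is the CLT of Bai and Silverstein \cite{BS04} for one sample covariance matrix. It was extended to general fourth moments in \cite{PZ,NY}. Zheng \cite{Z12} treated Fisher matrices with $\Sigma_1=\Sigma_2$, and Zheng, Bai and Yao \cite[Theorem 3.1]{ZBY} the general case. They condition on the second sample and apply the Bai--Silverstein theorem. The random centering which results is handled by another CLT, proved in \cite{ZBY13}. The exact separation theorem is also used.

These underlying theorems share one scheme. The variables are truncated, the extreme eigenvalues are located, and the Stieltjes transform is split into a random part and a bias, each with its own approximate equation. Recent extensions keep this scheme. Hazarika and Paul \cite{HP} use leave-two-out resolvents and the uniform invertibility of a stability operator, and Yin and Zhou \cite{YZ} place spectral confinement among their hypotheses.

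The contribution of this paper is a proof of the theorem of \cite{ZBY} that avoids these steps. The $\lambda_i$ are the zeros of $\det(B_1-zB_2)$, and $B_1-zB_2$ is a sum of $n_1+n_2$ independent matrices of rank one. We cut its deterministic equivalent into as many pieces and exchange them, one by one, for the random terms. The equation of the limiting distribution says exactly that an exchange has no drift at first order. This has three consequences.
\begin{enumerate}
\item The inverse matrix is almost a martingale, so Gronwall's lemma replaces the stability analysis.
\item A Taylor expansion of the log-determinant gives the fluctuation and the bias together. The covariance comes from a telescoping product of $2\times2$ matrices, and is computed only for $z<0$.
\item The bounds grow at most like $\exp(|\Im z|^{-K})$ near the real axis. A weight in Cauchy's formula absorbs this growth, and the absence of outliers follows from the CLT itself.
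\end{enumerate}
From probability we use only Burkholder's inequality and the martingale CLT.

Several ingredients have precedents. Keeping a resolvent nearly constant while randomness is added is the method of characteristics; see von Soosten and Warzel \cite{SW}. Related devices are the rank-one barrier method of \cite{BSS} and the gradual replacement of a free model by a random one in \cite{WLZ}. Log-determinants with variance of the form $-\log\det(I-\cdot)$ occur in \cite{HLN}. For one sample, the rate in Lemma~\ref{lem:G} was obtained differently by Stark and D\"ornemann \cite{SD}. Deducing the absence of outliers from the bias goes back to Haagerup and Thorbj{\o}rnsen \cite{HT} and Schultz \cite{Sch}, and the weight is an old trick of Carleman \cite{Car}.

Section~\ref{sec:lsd} gives the assumptions and constructs the limiting spectral distribution. Section~\ref{sec:clt} states the CLT. Section~\ref{sec:eval} matches its hypotheses and parameters with those of \cite{ZBY}, whose formulas we cite by their numbers in the arXiv version of 2014. All proofs are in the Appendix.

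\section{Limiting spectral distribution of general Fisher matrices}\label{sec:lsd}

Let $X=(X_{jk})$ and $Y=(Y_{jk})$ have sizes $p\times n_1$ and $p\times n_2$, and let $A$ be a non-random $p\times p$ matrix. Put
\[
S_1=\frac1{n_1}XX^*,\qquad S_2=\frac1{n_2}YY^*,\qquad T=AA^*,\qquad F=S_1A^*S_2^{-1}A .
\]
For $A=\Sigma_2^{-1/2}\Sigma_1^{1/2}$, denoted ${\bf T}_p^{1/2}$ in \cite{ZBY}, the matrix $F$ has the eigenvalues of $B_1B_2^{-1}$. All matrices may depend on ${\bf n}=(n_1,n_2)$.

\begin{description}
\item[Assumption {[A]}] The entries of $X$ and $Y$ are independent, with mean $0$ and variance $1$.
\item[Assumption {[B]}] Either $X,Y,A$ are real and $\kappa=2$, or $\E X_{jk}^2=o(1)$, $\E Y_{jk}^2=o(1)$ and $\kappa=1$. Also $\E|X_{jk}|^4=1+\kappa+\beta_x+o(1)$ and $\E|Y_{jk}|^4=1+\kappa+\beta_y+o(1)$. All these $o(1)$ are uniform in $j,k$. For each $\eta>0$,
\[
\frac1{p^2}\sum_{j,k}\E|X_{jk}|^4I_{\{|X_{jk}|\ge\eta\sqrt p\}}\to0,
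\]
and likewise for $Y$.
\item[Assumption {[C]}] $p\to\infty$, $y_{n_1}=p/n_1\to y_1\in(0,\infty)$ and $y_{n_2}=p/n_2\to y_2\in(0,1)$.
\item[Assumption {[D]}] $\|T\|$ is bounded, and the empirical spectral distribution $H_p$ of $T$ converges weakly to $H$.
\end{description}
These are [A], [B2], [C] and [D] of \cite{ZBY}, with a weaker condition in the complex case. We also allow the {\em one-sample case}, in which $S_2=I$, there is no $Y$, and $y_{n_2}=y_2=0$.

Write $\Omega=\C\setminus[0,\infty)$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$.

\begin{thm}\label{thm:lsd}
Let $y_1>0$ and $0\le y_2<1$, and let $H$ be a compactly supported probability measure on $[0,\infty)$.
\begin{enumerate}
\item[(i)] There is a unique analytic $w:\Omega\to\C\setminus(-\infty,0]$, positive on $(-\infty,0)$, such that
\begin{equation}\label{eq:w}
wb_1=-zb_2,\quad\text{where}\quad \tau=\int\frac{t\,dH(t)}{t+w},\quad b_1=1-y_1\tau,\quad b_2=1-y_2+y_2\tau .
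\end{equation}
\item[(ii)] For each $t\ge0$ there is a probability measure $U_t$ on $[0,\infty)$, with mean $t/(1-y_2)$, such that
\begin{equation}\label{eq:Ut}
\frac t{t+w(z)}=\int\frac x{x-z}\,dU_t(x).
\end{equation}
The mass which $U_{\bf y}=\int U_t\,dH(t)$ gives to $(0,\infty)$ is at most $1/y_1$. It equals either $1/y_1$ or $H((0,\infty))$.
\item[(iii)] The function $w$ and the measure $U_{\bf y}$ depend continuously on $(y_1,y_2,H)$, for $H$ supported in a fixed compact set.
\end{enumerate}
\end{thm}

By (ii), $\underline U=(1-y_1)\delta_0+y_1U_{\bf y}$ is a probability measure. Its Stieltjes transform is
\begin{equation}\label{eq:um}
\um(z)=\int\frac{d\underline U(x)}{x-z}=-\frac{b_1}z=\frac{b_2}w=\frac1w-y_2\int\frac{dH(t)}{t+w}.
\end{equation}
With $h^2=y_1+y_2-y_1y_2$ and $y_2>0$, equation \eqref{eq:w} reads $z=-h^2w/(y_2b_2)+y_1w/y_2$. Thus $w$ is the function $m_0$ of \cite{ZBY}, and $U_{\bf y}$ is their limiting spectral distribution.

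\section{CLT for LSS of general Fisher matrices}\label{sec:clt}

Let $w_n$ and $\Un$ be given by Theorem~\ref{thm:lsd} for the parameters $(y_{n_1},y_{n_2},H_p)$. With $\lambda_1,\dots,\lambda_p$ the eigenvalues of $F$, the centered LSS is
\[
\int f\,d\mu_n,\qquad \mu_n=\sum_{i=1}^p\delta_{\lambda_i}-p\,\Un .
\]
It may be defined arbitrarily when $S_2$ is singular. We fix an interval on which the centering lives.
\begin{description}
\item[Assumption {[E]}] $J\subset[0,\infty)$ is a compact interval, and $\Un((0,\infty)\setminus J)=0$ for large ${\bf n}$.
\end{description}

The fourth moments enter through two non-random kernels. With $R(z)=(T+w_n(z)I)^{-1}$, put
\begin{align*}
\Theta_{x,n}(z_1,z_2)&=\frac1p\sum_{i=1}^p[A^*R(z_1)A]_{ii}\,[A^*R(z_2)A]_{ii},\\
\Theta_{y,n}(z_1,z_2)&=\frac1p\sum_{i=1}^p[w_n(z_1)R(z_1)]_{ii}\,[w_n(z_2)R(z_2)]_{ii}.
\end{align*}
\begin{description}
\item[Assumption {[F]}] For $z_1,z_2<0$, $\Theta_{x,n}$ has a limit $\Theta_x$ if $\beta_x\ne0$, and $\Theta_{y,n}$ has a limit $\Theta_y$ if $\beta_y\neq0$.
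\end{description}
By Proposition~\ref{prop:id}, [F] follows from the existence of the limits assumed in \cite{ZBY}. Writing $w_j=w(z_j)$, set
\[
\Theta=\beta_xy_1\Theta_x+\beta_yy_2\Theta_y,\qquad
\Delta(z_1,z_2)=-b_2(z_1)b_2(z_2)\,\frac{z_1-z_2}{w_1-w_2}.
\]
The functions $w$, $\Theta$ and $\log\Delta$ continue analytically to the complement of $J$; see Section~\ref{sec:ident}.

\begin{thm}\label{thm:clt}
Assume [A]--[F]. Let $f_1,\dots,f_\ell$ be analytic in a neighbourhood of $J$, and arbitrary elsewhere. Then $(\int f_j\,d\mu_n)_{j\le\ell}$ converges weakly to a Gaussian vector $(X_{f_j})_{j\le\ell}$ with
\begin{align}
\E X_f&=\frac{\kappa-1}{4\pi i}\oint_{\cC}f(z)\,d\log\Delta(z,z)-\frac1{4\pi i}\oint_{\cC}f(z)\,d\Theta(z,z),\label{eq:mean}\\
{\rm Cov}(X_f,X_g)&=-\frac\kappa{4\pi^2}\oint_{\cC_1}\oint_{\cC_2}\frac{f(z_1)g(z_2)}{(w_1-w_2)^2}\,dw_1\,dw_2\nonumber\\
&\qquad-\frac1{4\pi^2}\oint_{\cC_1}\oint_{\cC_2}f(z_1)g(z_2)\frac{\partial^2\Theta}{\partial z_1\partial z_2}\,dz_1\,dz_2 .\label{eq:cov}
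\end{align}
Here the covariance is bilinear. The contours are positively oriented and surround $J$ closely, and $\cC_1,\cC_2$ are disjoint. Moreover, with probability tending to one, $\mu_n$ vanishes outside any given neighbourhood of $J$. The same statements hold in the one-sample case.
\end{thm}

In \cite{ZBY} the functions are analytic near the support interval $[c_1,c_2]$ of the restriction of $U_{\bf y}$ to $(0,\infty)$. This is covered whenever $T$ has no spikes.

\begin{prop}\label{prop:supp}
Assume [C], [D] and $H\ne\delta_0$. Suppose that the largest distance from a positive eigenvalue of $T$ to $\supp H\setminus\{0\}$ tends to $0$. Then [E] holds with $J=[c_1-\varepsilon,c_2+\varepsilon]\cap[0,\infty)$ for every $\varepsilon>0$.
\end{prop}

\begin{rem}
Assumption [E] and the use of $H_p$ in the centering are tacit in \cite{ZBY}, and cannot be left out. If $T={\rm diag}(t,1,\dots,1)$ with $t$ large, Theorem~\ref{thm:lsd}(ii) shows that $\Un$ has mass to the right of $c_2$, so $f$ must be given there. Theorem~\ref{thm:clt} then applies with a larger $J$. If $T=(1+p^{-1/2})I$ and $f(x)=x$, replacing $H_p$ by $H$ moves the centering by a term of order $\sqrt p$.
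\end{rem}

\section{Evaluation of the asymptotic parameters}\label{sec:eval}

We now check that \eqref{eq:mean}--\eqref{eq:cov} are the formulas of \cite{ZBY}. Nothing in this section is needed to prove Theorem~\ref{thm:clt}. Put
\[
d_2=1-y_2\int\frac{w^2\,dH(t)}{(t+w)^2},\qquad d_1=\frac{h^2}{y_2}-\frac{y_1}{y_2}\cdot\frac{b_2^2}{d_2}.
\]
Differentiating $z=-h^2w/(y_2b_2)+y_1w/y_2$ and \eqref{eq:um} gives
\begin{equation}\label{eq:d}
\Delta(z,z)=-\frac{b_2^2}{w'}=d_1d_2,\qquad \um'=-\frac{w'd_2}{w^2},\qquad d_1=\frac{\um^2}{\um'} .
\end{equation}
Hence the terms containing $\kappa$ agree with those in (3.8)--(3.9) of \cite{ZBY}.

The remaining terms are written there with four limits, their (3.4)--(3.7). Let $S_{1,j}$ and $S_{2,j}$ be $S_1$ and $S_2$ with the $j$th summand deleted, and put
\[
\mathcal P_j(z)=(AS_{1,j}A^*-zS_2)^{-1},\qquad \mathcal Q(z)=(\um T+S_2)^{-1},\qquad \mathcal Q_j(z)=(\um T+S_{2,j})^{-1}.
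\]
With $\E_j$ the conditional expectations used in \cite{ZBY}, the limits are
\begin{align*}
h_{v1}(z_1,z_2)&=\lim\frac1{n_1p}\sum_{i,j}\E_j[A^*\mathcal P_j(z_1)A]_{ii}\;\E_j[A^*\mathcal P_j(z_2)A]_{ii},\\
h\big(-1/\um(z_1),-1/\um(z_2)\big)&=\lim\frac1{n_2p}\sum_{i,j}\E_j[\mathcal Q_j(z_1)]_{ii}\;\E_j[\mathcal Q_j(z_2)]_{ii},\\
h_{m1}(z)&=\lim\frac1p\sum_i\E\big([A^*\mathcal P_1A]_{ii}\,[A^*\mathcal P_1S_2\mathcal QA]_{ii}\big),\\
h_M(-1/\um(z))&=-\lim\frac1{\um\,p}\sum_i\E\big([\mathcal Q]_{ii}\,[\mathcal QT(T+wI)^{-1}]_{ii}\big).
\end{align*}
For the expectations to exist, an inverse is set to zero when the matrix $S_2$ or $S_{2,j}$ in it has an eigenvalue below a small fixed constant.

\begin{prop}\label{prop:id}
Assume [A]--[E], and write $\um_j=\um(z_j)$. If $h_{v1}$ (respectively $h$) exists for $z_1,z_2$ on an arc in $\Omega$, then $\Theta_x$ (respectively $\Theta_y$) exists, and
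\begin{align*}
z_1z_2\um_1\um_2\,h_{v1}(z_1,z_2)&=\Theta_x(z_1,z_2),& \frac{z^2\um^3h_{m1}(z)}{d_1}&=\frac12\frac d{dz}\Theta_x(z,z),\\
\um_1w_1\um_2w_2\,h(-1/\um_1,-1/\um_2)&=\Theta_y(z_1,z_2),& \frac{\um'\um^3w^3h_M(-1/\um)}{d_2}&=\frac12\frac d{dz}\Theta_y(z,z).
\end{align*}
\end{prop}

In particular, the existence of $h_{m1}$ and $h_M$ need not be assumed. If $T$ is diagonal, then directly from the definition
\[
\Theta_y(z_1,z_2)=\int\frac{w_1w_2\,dH(t)}{(t+w_1)(t+w_2)},
\]
which gives the simplified terms (3.12)--(3.13) in Proposition 3.1 of \cite{ZBY}.

\begin{rem}
Substituting Proposition~\ref{prop:id} in \eqref{eq:mean}--\eqref{eq:cov} gives (3.8)--(3.9) of \cite{ZBY}, once three misprints there are corrected.
\begin{enumerate}
\item The test functions are missing from the integrals multiplied by $\beta_x$ and $\beta_y$.
\item The $\beta_y$ term in (3.8) should carry a minus sign, as its special case (3.12) confirms.
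\item In (3.4), the matrix $A^*S_2^{-1}A$ should be $S_2^{-1/2}TS_2^{-1/2}$, the conditional population matrix of their ${\bf D}_1$. The definition of $h_{m1}$ above includes this correction.
\end{enumerate}
\end{rem}

\section{Concluding remarks}

The proof treats the two samples alike and obtains the mean and the covariance from the same sum. It includes the one-sample CLT and, in probability, the outer bounds on the spectrum found in \cite{BY,BS98}. The price of Gronwall's lemma is a poor dependence on $\Im z$. The argument as given yields no local law, and does not exclude eigenvalues from gaps inside $J$. Neither is needed for the CLT.

\appendix
\section{Appendix: Proofs}

We use the following standard facts, besides the theorems of Montel and Vitali.
\begin{itemize}
\item A function analytic on $\Omega$, nonnegative on $(-\infty,0)$, and with nonnegative imaginary part for $\Im z>0$, equals $c+\int_{[0,\infty)}(x-z)^{-1}d\nu(x)$ for some $c\ge0$ and some positive measure $\nu$ \cite[Appendix]{KN}.
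\item Martingale differences satisfy $\|\sum_k\chi_k\|_{L^4}^2\le K\sum_k\|\chi_k\|_{L^4}^2$, by the inequalities of Burkholder \cite[Theorem 2.10]{HH} and Minkowski.
\item Suppose an array of real martingale differences satisfies $\sum_k\E_{k-1}\chi_k^2\to\sigma^2$ in probability, with $\sigma$ constant, and $\sum_k\E\chi_k^2I_{\{|\chi_k|>\varepsilon\}}\to0$ for all $\varepsilon>0$. Then $\sum_k\chi_k\Rightarrow N(0,\sigma^2)$ \cite[Corollary 3.1]{HH}.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:lsd}}

Put $\zeta=-z$ and $\Gamma=\{u+v\zeta:u,v\ge0\}$. Equation \eqref{eq:w} says that $w=\Psi(w)$, where
\[
\Psi(w)=(1-y_2)\zeta+\int\frac{t(y_1w+y_2\zeta)}{t+w}\,dH(t).
\]
If $0\ne w\in\Gamma$, then $\arg(t+w)$ lies between $0$ and $\arg w$. Hence $w/(t+w)$ and $\zeta/(t+w)$ lie in $\Gamma$. Also $|t+w|\ge(t+|w|)\cos(\frac12\arg\zeta)$. So $\Psi$ maps $(1-y_2)\zeta+\Gamma$ into a bounded part of itself, and the iterates starting from $\zeta$ are analytic and locally bounded on $\Omega$.

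For large $\zeta>0$ we have $\Psi'=O(1/\zeta)$ on $[(1-y_2)\zeta,\infty)$, and this interval contains every positive solution. The contraction principle gives convergence of the iterates, uniqueness, and continuity in the parameters for such $\zeta$. Vitali's theorem and the identity theorem extend these to $\Omega$.

The function $m_t=w/(\zeta(t+w))$ has argument between $0$ and $-\arg\zeta$, and $\zeta m_t\to1$ as $\zeta\to+\infty$. It is therefore the Stieltjes transform of a probability measure $U_t$ on $[0,\infty)$, weakly continuous in $t$. The identity $t/(t+w)=1+zm_t$ is \eqref{eq:Ut}. Since $w/\zeta\to1-y_2$ as $\zeta\to+\infty$, the mean of $U_t$ is $t/(1-y_2)$. Continuity of $U_{\bf y}$ follows from that of its Stieltjes transform.

Finally, $\tau\to u:=U_{\bf y}((0,\infty))$ as $z\uparrow0$. For $z<0$ we have $b_1=\zeta b_2/w>0$, so $y_1u\le1$. If $y_1u<1$, then $w=\zeta b_2/b_1\to0$, and so $u=H((0,\infty))$. \qed

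\subsection{Some useful identities and estimates}\label{sec:ident}

Let $\Omega_J=(\C\cup\{\infty\})\setminus J$. This domain is simply connected.

\begin{lem}\label{lem:cont}
Suppose $U_{\bf y}((0,\infty)\setminus J)=0$.
\begin{enumerate}
\item[(a)] For $t\in\supp H$, the function $t/(t+w)$ is analytic on $\Omega_J$, with modulus at most $t/\{(1-y_2)\dist(z,J)\}$.
\item[(b)] The function $w$ is analytic and injective on $\C\setminus J$, and $b_2\ne0$ on $\Omega_J$. The function $\Delta$ has an analytic logarithm on $\Omega_J^2$, real for $z_1,z_2<0$.
\item[(c)] With $\sigma_j=\int t^j(t+w_1)^{-1}(t+w_2)^{-1}dH(t)$ and $z_1,z_2<0$,
\begin{equation}\label{eq:det}
\Delta(z_1,z_2)=(1-y_1\sigma_2)(1-y_2w_1w_2\sigma_0)-y_1y_2w_1w_2\sigma_1^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $H$-almost every $t$, and by continuity for every $t\in\supp H$, the measure $U_t$ is carried by $\{0\}\cup J$. Now use \eqref{eq:Ut}.

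(b) If $H=\delta_0$, then $w=-(1-y_2)z$ and all is clear. Otherwise take $t>0$ in $\supp H$. By \eqref{eq:Ut}, $t/(t+w)$ and $\tau$ are non-real off $\R$, positive to the left of $J$, and negative to its right. So $w$ continues to $\C\setminus J$, with $w<0$ to the right of $J$, and \eqref{eq:w} persists. To the right of $J$ we have $zb_2=-wb_1>0$. Elsewhere $b_2\ne0$ by the properties of $\tau$ just listed. Thus $z=-wb_1/b_2$ is a function of $w$, and $w$ is injective.

Since $w+(1-y_2)z$ is analytic at infinity, $(w_1-w_2)/(z_1-z_2)$ is analytic and has no zero on $\Omega_J^2$. The same is then true of $\Delta$, and $\Delta(\infty,\infty)=1-y_2>0$.

(c) Write $b_j=b_j(z_1)$ and $\tilde b_j=b_j(z_2)$. From the definitions,
\begin{align*}
1-y_1\sigma_2&=b_1+y_1w_2\sigma_1,& y_1(w_1-w_2)\sigma_1&=b_1-\tilde b_1,\\
1-y_2w_1w_2\sigma_0&=b_2+y_2w_1\sigma_1,& y_2(w_1-w_2)\sigma_1&=\tilde b_2-b_2 .
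\end{align*}
The right side of \eqref{eq:det} is therefore $b_1b_2+\sigma_1(y_2w_1b_1+y_1w_2b_2)$. Multiplied by $w_1-w_2$, it becomes $w_1b_1\tilde b_2-w_2\tilde b_1b_2=-(z_1-z_2)b_2\tilde b_2$.
\end{proof}

Under [E], the lemma applies to $(y_{n_1},y_{n_2},H_p)$ and, by Theorem~\ref{thm:lsd}(iii), to $(y_1,y_2,H)$. The matrices $A^*RA$ and $I-w_nR$ are normal, with eigenvalues $t/(t+w_n)$ for $t\in\supp H_p$. By (a), the kernels $\Theta_{x,n}$ and $\Theta_{y,n}$ are locally uniformly bounded on $\Omega_J^2$. By Montel's theorem, their limits in [F] are analytic there. Hence so are
\begin{equation}\label{eq:MV}
\cV(z_1,z_2)=-\kappa\log\Delta(z_1,z_2)+\Theta(z_1,z_2),\qquad
\cM(z)=-\tfrac12\cV(z,z)-\tfrac12\log\Delta(z,z).
\end{equation}

List the columns of $Y$, followed by those of $X$, as $x_1,\dots,x_N$. Let $\cF_k$ be the $\sigma$-field generated by $x_1,\dots,x_k$, and write $\E_k=\E(\cdot\,|\cF_k)$. Let $\beta_k$ be $\beta_y$ or $\beta_x$ according to the origin of $x_k$.

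\begin{lem}\label{lem:Q}
For $\cF_{k-1}$-measurable $B$, put $\xi_k(B)=x_k^*Bx_k-\tr B$.
\begin{enumerate}
\item[(a)] $\E_{k-1}\xi_k(B)=0$ and $\E_{k-1}|\xi_k(B)|^2\le K\|B\|_2^2$.
\item[(b)] If $B,\tilde B$ are Hermitian, real when $\kappa=2$, and of norm $O(1/p)$, then uniformly in $k$
\[
\E_{k-1}\xi_k(B)\xi_k(\tilde B)=\kappa\tr B\tilde B+\beta_k\sum_iB_{ii}\tilde B_{ii}+o(1/p).
\]
\item[(c)] If $\|B_k\|\le K/p$ for all $k$, then $\sum_k\E\min(|\xi_k(B_k)|^2,|\xi_k(B_k)|^4)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u_i$ for the entries of $x_k$. Then $\xi_k(B)=\sum_iB_{ii}(|u_i|^2-1)+\sum_{i\ne j}B_{ij}\bar u_iu_j$, and
\[
\E_{k-1}\xi_k(B)\xi_k(\tilde B)=\sum_i(\E|u_i|^4-1)B_{ii}\tilde B_{ii}+\sum_{i\ne j}B_{ij}\big(\tilde B_{ji}+\E\bar u_i^2\,\E u_j^2\,\tilde B_{ij}\big).
\]
This gives (b), and (a) on taking $\tilde B=B^*$.

For (c), let $\xi_k''$ be the centered version of $\sum_i(B_k)_{ii}|u_i|^2I_{\{|u_i|\ge\eta\sqrt p\}}$, and let $\xi_k'=\xi_k(B_k)-\xi_k''$. By [B], $\sum_k\E|\xi_k''|^2\to0$. Burkholder's inequality, used twice on each triangle $i<j$ and $i>j$, bounds the fourth moment of the off-diagonal part of $\xi_k'$ by $O(p^{-2})$. The diagonal part is a sum of conditionally independent centered terms. Its fourth moment is $O(p^{-2}+\eta^4/p)$, because $\E|u_i|^8I_{\{|u_i|<\eta\sqrt p\}}\le K\eta^4p^2$. Now use
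\begin{equation}\label{eq:min}
\min(|u+v|^2,|u+v|^4)\le16|u|^4+4|v|^2,
\end{equation}
and let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

\subsubsection{The interpolation}

For $z\in\Omega$ put $s=\sqrt{-z}$, with $\Re s>0$, and
\[
\rho=\max\{1/\Re s,\ 1/\Re(1/s)\}\ge1.
\]
The notation $O(u)$ means a quantity bounded by $K\rho^Ku$, with $K$ independent of $z$, $k$ and ${\bf n}$. Here $\tau,b_1,b_2$ are taken with the parameters $(y_{n_1},y_{n_2},H_p)$. Define $a_X=b_1/s$ and $a_Y=sb_2$, so that $a_Y=w_na_X$. To each column attach the following objects:
\[
\begin{array}{l|cccc}
 & v_k & C_k=\E v_kv_k^* & s_k & a_k\\ \hline
\text{column of }Y & x_k/\sqrt{n_2} & I/n_2 & s & a_Y\\
\text{column of }X & Ax_k/\sqrt{n_1} & T/n_1 & 1/s & a_X
\end{array}
\]
For $0\le k\le N$ set
\[
M_k=\sum_{j\le k}s_jv_jv_j^*+\sum_{j>k}a_jC_j,\qquad G_k=M_k^{-1},\qquad Q_k=(M_{k-1}-a_kC_k)^{-1}\quad(k\ge1).
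\]
In the one-sample case add $sI$ to every $M_k$. In both cases $Q_k$ is $\cF_{k-1}$-measurable, and
\[
M_0=a_X(T+w_nI),\qquad M_N=s^{-1}(AS_1A^*-zS_2).
\]
The definitions of $b_1$ and $b_2$ now take the form
\begin{equation}\label{eq:fix}
\frac1{a_k}=\frac1{s_k}+\tr C_kG_0 .
\end{equation}

By \eqref{eq:um} and \eqref{eq:Ut}, $a_X$ is an average of the numbers $(s+x/s)^{-1}$, and $s\tau$ is an average of the numbers $x(s+x/s)^{-1}$, with $x\ge0$. Hence
\[
\Re a_X>0,\qquad \Re a_Y\ge(1-y_{n_2})\Re s .
\]
Let $k_0=\lfloor(p+n_2)/2\rfloor$ and
\[
\cE=\Big\{\sum_{j\le k_0}v_jv_j^*\ge cI\Big\}\in\cF_{k_0}.
\]
In the one-sample case $\cE$ is the whole space. We assume for now that $\Prob(\cE)\to1$ for some $c>0$. This is proved in Section~\ref{sec:event}, from the one-sample case.

Outside $\cE$ we stop the process at $k_0$. That is, $G_k$ is frozen, and all terms belonging to later steps are set to zero. The decision to make step $k$ is $\cF_{k-1}$-measurable, so stopping preserves martingale differences. We leave it out of the notation.

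Write $\Re M=(M+M^*)/2$. At every step made, $M_{k-1}$, $M_k$ and $Q_k^{-1}$ have real part at least $(K\rho)^{-1}I$. For $k\le k_0$ this comes from the remaining terms $a_YC_j$, for $k>k_0$ from $\cE$, and in the one-sample case from $sI$. So their inverses have norm $O(1)$ and nonnegative real part. Put
\[
\xi_k=v_k^*Q_kv_k-\tr C_kQ_k,\qquad \epsilon_k=\tr C_k(Q_k-G_0),\qquad e_k=\xi_k+\epsilon_k .
\]
By \eqref{eq:fix},
\begin{equation}\label{eq:half}
\frac1{a_k},\qquad \frac1{\bar a_k}:=\frac1{a_k}+\epsilon_k=\frac1{s_k}+\tr C_kQ_k,\qquad
\frac1{\hat a_k}:=\frac1{a_k}+e_k=\frac1{s_k}+v_k^*Q_kv_k
\end{equation}
all have real part at least $1/\rho$. (The bar on $\bar a_k$ is not a conjugation.) Thus $|a_k|,|\bar a_k|,|\hat a_k|\le\rho$. The Sherman--Morrison formula and the resolvent identity give, in spectral norm,
\begin{equation}\label{eq:SM}
G_k=Q_k-\hat a_kQ_kv_kv_k^*Q_k,\qquad G_{k-1}=Q_k-a_kQ_kC_kQ_k+O(p^{-2}).
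\end{equation}

\subsubsection{The inverse is almost a martingale}

\begin{lem}\label{lem:G}
If $B$ is $\cF_{k-1}$-measurable and $\|B\|_2\le\sqrt p$, then
\begin{equation}\label{eq:step}
\tr B(G_k-G_{k-1})=\chi_k+O(|\epsilon_k|+1/p),\qquad \E_{k-1}\chi_k=0,\qquad \E_{k-1}|\chi_k|^2=O(1/p).
\end{equation}
For all $k$ and all non-random $B$,
\begin{equation}\label{eq:G}
\|\tr B(G_k-G_0)\|_{L^2}\le e^{K\rho^K}\frac{\|B\|_2}{\sqrt p},\qquad \|\epsilon_k\|_{L^2}\le\frac{e^{K\rho^K}}p .
\end{equation}
\end{lem}

\begin{proof}
Drop the index $k$, and put $q=v^*QBQv$ and $q_0=\tr CQBQ$. The trace norm of $B$ is at most $p$. Hence $q_0=O(1)$, and \eqref{eq:SM} gives
\[
\tr B(G_k-G_{k-1})=(a-\bar a)q_0-\big\{\hat a(q-q_0)+(\hat a-\bar a)q_0\big\}+O(1/p).
\]
By \eqref{eq:half},
\[
a-\bar a=a\bar a\epsilon,\qquad \hat a-\bar a=-\hat a\bar a\xi=-\bar a^2\xi+\hat a\bar a^2\xi^2 .
\]
By Lemma~\ref{lem:Q}(a), $\xi$ and $q-q_0$ have conditional mean $0$ and conditional variance $O(1/p)$. So the term in braces has conditional second moment $O(1/p)$. Its conditional mean is
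\[
\E_{k-1}\big\{-\hat a\bar a\,\xi(q-q_0)+\hat a\bar a^2\xi^2q_0\big\}=O(1/p).
\]
This proves \eqref{eq:step}.

Let $g_k$ be the supremum of $\|\tr B(G_k-G_0)\|_{L^2}$ over non-random $B$ with $\|B\|_2\le\sqrt p$. Since $\|C_k\|_2=O(p^{-1/2})$ and $\|Q_k-G_{k-1}\|=O(1/p)$, we have $\|\epsilon_k\|_{L^2}=O((g_{k-1}+1)/p)$. Summing \eqref{eq:step}, and using the orthogonality of the $\chi_j$, gives
\[
g_k\le O(1)+O(1/p)\sum_{j<k}g_j .
\]
As $N\le Kp$, the discrete Gronwall lemma gives \eqref{eq:G}.
\end{proof}

\subsubsection{Expansion of the log-determinant}

On the convex set $\{\Re M>0\}$, use the analytic branch of $\log\det M$ which is real for positive definite $M$. Scalar logarithms are principal. Moving along the segments from $Q_k^{-1}$ to $M_k$ and to $M_{k-1}$, we get
\begin{align*}
\log\det M_k-\log\det Q_k^{-1}&=\log s_k+\log(1/a_k+e_k)=\log s_k-\log a_k+a_ke_k+r_k,\\
\log\det M_{k-1}-\log\det Q_k^{-1}&=a_k\tr C_kQ_k-\tfrac12a_k^2\tr(C_kQ_k)^2+O(p^{-2}).
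\end{align*}
The first line defines $r_k$. Both $1/a_k$ and $1/a_k+e_k$ lie in the half-plane $\Re u\ge1/\rho$, so Taylor's formula gives
\begin{equation}\label{eq:r}
r_k=O(\min(|e_k|,|e_k|^2)),\qquad r_k+\tfrac12a_k^2e_k^2=O(\min(|e_k|^2,|e_k|^3)).
\end{equation}
When the two lines are subtracted, $\epsilon_k$ cancels from the linear terms. Indeed, by \eqref{eq:fix},
\[
a_ke_k-a_k\tr C_kQ_k=a_k\xi_k-1+a_k/s_k .
\]
Define
\[
\Phi=\log\det M_0+\sum_k\Big(\log s_k-\log a_k-1+\frac{a_k}{s_k}\Big),\qquad L_n(z)=I_{\cE}\,(\log\det M_N-\Phi).
\]
Summing over $k$, we obtain on $\cE$
\begin{equation}\label{eq:main}
L_n=\sum_ka_k\xi_k+\sum_kr_k+\frac12\sum_ka_k^2\tr(C_kQ_k)^2+O(1/p).
\end{equation}
Together with Lemma~\ref{lem:Q}(a), \eqref{eq:G} and \eqref{eq:r}, this shows that
\begin{equation}\label{eq:L1}
\E|L_n(z)|\le e^{K\rho^K},\qquad z\in\Omega .
\end{equation}

We next identify $L_n'$. Regard $\Phi$ as a function of independent variables $a_k$ and $s_k$. By \eqref{eq:fix}, $\partial\Phi/\partial a_k=0$, while $s_k\,\partial\Phi/\partial s_k=1-a_k/s_k$. The sum of $1-a_k/s_k$ is $p\tau$ over the columns of $X$, and $p(1-\tau)$ over those of $Y$. In the one-sample case the latter is replaced by $s\tr G_0$, which also equals $p(1-\tau)$. Hence $s\,d\Phi/ds=p(1-2\tau)$.

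On the other hand $\det M_N=\det S_2\prod_i(s+\lambda_i/s)$, so
\[
s\frac d{ds}\log\det M_N=\sum_i\Big(1-\frac{2\lambda_i}{\lambda_i-z}\Big).
\]
Since $s\,d/ds=2z\,d/dz$ and $\mu_n$ has total mass zero,
\begin{equation}\label{eq:Lprime}
L_n'(z)=I_{\cE}\int\frac{d\mu_n(x)}{z-x}.
\end{equation}

\subsubsection{The Gaussian limit on the negative axis}

Fix $z_1,z_2<0$. Quantities taken at $z_2$ carry a tilde, and the others are taken at $z_1$. Now $s,a_k>0$, and the matrices $G_k,Q_k$ are Hermitian, and real if $\kappa=2$. Constants may depend on $z_1,z_2$.

\begin{lem}\label{lem:var}
In probability, $\sum_ka_k\tilde a_k\tr C_kQ_kC_k\tilde Q_k\to-\log\Delta(z_1,z_2)$.
\end{lem}

\begin{proof}
Let $T_1=T$ and $T_2=I$, and let $l\in\{1,2\}$ be the index with $C_k=T_l/n_l$. Define $2\times2$ matrices
\[
Z_k(i,j)=\frac1p\tr T_iG_kT_j\tilde G_k,\qquad D_k(i,j)=\frac{p\,a_k\tilde a_k}{n_l^2}\,I_{\{i=j=l\}} .
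\]
Then $Z_k=O(1)$ and $D_k=O(1/p)$, and the sum in the lemma is $\sum_k\tr Z_{k-1}D_k+O(1/p)$.

With $\nabla G=G_k-G_{k-1}$, the increment of $pZ_k(i,j)$ is
\[
\tr T_i\nabla G\,T_j\tilde G_{k-1}+\tr T_iG_{k-1}T_j\nabla\tilde G+\tr T_i\nabla G\,T_j\nabla\tilde G .
\]
The first two terms are $O(p^{-1/2})$ in $L^1$, by Lemma~\ref{lem:G}. By \eqref{eq:SM}, the third is
\[
\hat a_k\,\tilde{\hat a}_k\,(v_k^*\tilde Q_kT_iQ_kv_k)(v_k^*Q_kT_j\tilde Q_kv_k)+O\big((1+\|v_k\|^2)/p\big).
\]
The first two factors are bounded. Up to $O(p^{-1/2})$ in $L^2$, the four factors equal $a_k$, $\tilde a_k$, $(p/n_l)Z_{k-1}(i,l)$ and $(p/n_l)Z_{k-1}(l,j)$. Therefore
\begin{equation}\label{eq:ric}
Z_k-Z_{k-1}=Z_{k-1}D_kZ_{k-1}+O(p^{-3/2})\quad\text{in }L^1 .
\end{equation}

Let $P_0=I$ and $P_k=P_{k-1}(I-Z_{k-1}D_k)$. These matrices are uniformly bounded. By \eqref{eq:ric}, $P_kZ_k-P_{k-1}Z_{k-1}=O(p^{-3/2})$ in $L^1$, so $P_kZ_k=Z_0+O(p^{-1/2})$ in $L^1$. It follows that
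\[
P_N=I-\sum_kP_{k-1}Z_{k-1}D_k=I-Z_0\sum_kD_k+O(p^{-1/2})\quad\text{in }L^1 .
\]
Since $G_0=R/a_X$ and $a_Y=w_na_X$, on $\cE$ we have
\[
Z_0\sum_kD_k\longrightarrow\begin{pmatrix}\sigma_2&\sigma_1\\ \sigma_1&\sigma_0\end{pmatrix}\begin{pmatrix}y_1&0\\0&y_2w_1w_2\end{pmatrix}.
\]
By \eqref{eq:det}, $\det P_N\to\Delta(z_1,z_2)>0$ in probability. But each $D_k$ has rank at most one, so
\[
\det P_N=\prod_k(1-\tr Z_{k-1}D_k)=\exp\Big(-\sum_k\tr Z_{k-1}D_k+O(1/p)\Big).\qedhere
\]
\end{proof}

By \eqref{eq:G} with $B$ of rank one, each diagonal entry of $Q_k$ or $A^*Q_kA$ is within $O(p^{-1/2})$, in $L^2$, of the same entry of $G_0$ or $A^*G_0A$. Recall that $a_XG_0=R$ and $a_YG_0=w_nR$. Lemma~\ref{lem:Q}(b), Lemma~\ref{lem:var} and [F] then give
\begin{equation}\label{eq:qv}
\sum_ka_k\tilde a_k\,\E_{k-1}\xi_k\tilde\xi_k\to\cV(z_1,z_2)\quad\text{in probability}.
\end{equation}
Lemma~\ref{lem:Q}(c) gives the Lindeberg condition for any real linear combination of the $a_k(z)\xi_k(z)$ over finitely many $z<0$. By the martingale CLT, the first sum in \eqref{eq:main} converges in finite-dimensional distributions to a centered Gaussian process with covariance $\cV$.

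Consider the second sum. By \eqref{eq:G}, $\sum_k\E\epsilon_k^2\to0$. With Lemma~\ref{lem:Q}(c) and \eqref{eq:min}, this gives $\sum_k\E\min(e_k^2,e_k^4)\to0$. The first bound in \eqref{eq:r} shows that $\sum_k(r_k-\E_{k-1}r_k)\to0$ in $L^2$. The second bound and the Cauchy--Schwarz inequality give
\[
\sum_k\E\big|r_k+\tfrac12a_k^2e_k^2\big|\le K\Big(\sum_k\E e_k^2\Big)^{1/2}\Big(\sum_k\E\min(e_k^2,e_k^4)\Big)^{1/2}\to0 .
\]
As $\E_{k-1}e_k^2=\E_{k-1}\xi_k^2+\epsilon_k^2$, we conclude from \eqref{eq:qv} that $\sum_kr_k\to-\frac12\cV(z,z)$ in probability.

The last term of \eqref{eq:main} tends to $-\frac12\log\Delta(z,z)$, by Lemma~\ref{lem:var}. Thus, on $(-\infty,0)$, the finite-dimensional distributions of $L_n$ converge to those of a Gaussian process with the mean $\cM$ and covariance $\cV$ of \eqref{eq:MV}.

\subsubsection{From the negative axis to the contour}

By \eqref{eq:L1} and Cauchy's formula, $\E\sup|L_n|$ is bounded on each compact subset of $\Omega$. By Montel's theorem, $(L_n)$ is tight among analytic functions on $\Omega$, for locally uniform convergence. The values of an analytic function are limits of fixed linear combinations of its values on $(-\infty,0)$: use finite differences, and then Taylor series along a chain of discs. Hence $L_n$ converges in law to a Gaussian analytic function $L$. By the identity theorem, $L$ has mean $\cM$ and covariance $\cV$ throughout $\Omega$.

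Near any point of $(0,\infty)$, $\rho$ is of order $1/|\Im z|$. So \eqref{eq:L1} and Cauchy's estimate give there
\begin{equation}\label{eq:growth}
\E|L_n'(z)|\le\exp(K'|\Im z|^{-K}),
\end{equation}
where only $K'$ depends on the point. By Fatou's lemma the same holds for $L'$.

Fix an even integer $\nu>K$ and put $\theta=\pi/(4\nu)$. Take $x_-<\min J$ with $x_-\ne0$, $x_+>\max J$, and $\delta>0$. Let $\gamma$ be the positively oriented hexagon with successive vertices
\[
x_+,\quad x_++\delta e^{i\theta},\quad x_--\delta e^{-i\theta},\quad x_-,\quad x_--\delta e^{i\theta},\quad x_++\delta e^{-i\theta}.
\]
It surrounds $J$ and meets $\R$ only at $x_\pm$. Near each of these two points its exterior is a sector of half-angle $\theta$ about the real axis. Set
\[
\phi(z)=\exp\{-(z-x_-)^{-\nu}-(z-x_+)^{-\nu}\}.
\]
This function is analytic and has no zero outside $\gamma$, with $\phi(\infty)=1$. It is positive on $\R\setminus[x_-,x_+]$. In the two closed sectors it is bounded by a constant times $\exp(-|z-x_\pm|^{-\nu}/\sqrt2)$.

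Since $\nu>K$, \eqref{eq:growth} shows that the parts of $\gamma$ near $x_\pm$ contribute arbitrarily little to $\E\int_\gamma|\phi L_n'|\,|dz|$, uniformly in ${\bf n}$. The same is true for $L'$. The rest of $\gamma$ is compact in $\Omega$. Therefore, jointly for finitely many continuous $\psi$,
\begin{equation}\label{eq:weak}
\oint_\gamma\psi\phi L_n'\,dz\ \Rightarrow\ \oint_\gamma\psi\phi L'\,dz .
\end{equation}
The limits are jointly Gaussian. Their means and covariances are the corresponding integrals of $\cM'$ and $\partial_1\partial_2\cV$. These two functions are analytic on and outside $\gamma$, and are $O(|z|^{-2})$ at infinity in each variable.

\medskip\noindent{\bf Step 1: no outliers.}\quad Take $\psi=1$. By Cauchy's theorem in the exterior of $\gamma$, the limit in \eqref{eq:weak} has mean and variance zero. As it is purely imaginary, it vanishes. Again by Cauchy's theorem, for every real $x$,
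\[
\frac1{2\pi i}\oint_\gamma\frac{\phi(z)}{z-x}\,dz=1-\phi(x)I_{\{x\notin[x_-,x_+]\}} .
\]
Since $\mu_n$ has total mass zero, \eqref{eq:Lprime} gives
\begin{equation}\label{eq:out}
\int_{\R\setminus[x_-,x_+]}\phi\,d\mu_n\to0\quad\text{in probability}.
\end{equation}

Outside $J$, the measure $\mu_n$ is nonnegative and integer-valued. Away from $0$ this is [E]. At $0$, note that $F$ has at most $\min(n_1,{\rm rank}\,T)$ positive eigenvalues, while $p\,\Un((0,\infty))$ equals $n_1$ or ${\rm rank}\,T$ by Theorem~\ref{thm:lsd}(ii).

Now $\phi$ is bounded away from zero on the real line outside any neighbourhood of $[x_-,x_+]$, and $x_\pm$ may be taken arbitrarily close to $J$. So \eqref{eq:out} proves that, with probability tending to one, $\mu_n$ vanishes outside any given neighbourhood of $J$.

\medskip\noindent{\bf Step 2: the statistics.}\quad Choose a rectangle $\cC$ around $J$ on and inside which all the $f_j$ are analytic. Then choose $\gamma$ inside $\cC$. Let $W$ be any function analytic on and outside $\gamma$, with $W(\infty)=0$. For $z\in\cC$, Cauchy's formula in the exterior of $\gamma$ reads
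\[
\phi(z)W(z)=\frac1{2\pi i}\oint_\gamma\frac{\phi(u)W(u)}{z-u}\,du .
\]
Hence
\begin{equation}\label{eq:transfer}
\oint_{\cC}fW\,dz=\oint_\gamma\psi_f\,\phi\,W\,du,\qquad \psi_f(u)=\frac1{2\pi i}\oint_{\cC}\frac{f(z)\,dz}{\phi(z)(z-u)} .
\end{equation}
By Step 1, with probability tending to one this applies to $W(z)=\int(z-x)^{-1}d\mu_n(x)$, and gives
\[
\int f\,d\mu_n=\frac1{2\pi i}\oint_\gamma\psi_f\,\phi\,L_n'\,du .
\]
By \eqref{eq:weak}, the statistics have a joint Gaussian limit. Applying \eqref{eq:transfer} to $\cM'$, and to $\partial_1\partial_2\cV$ in each variable, we find
\[
\E X_f=\frac1{2\pi i}\oint_{\cC}f\,d\cM,\qquad
{\rm Cov}(X_f,X_g)=-\frac1{4\pi^2}\oint_{\cC_1}\oint_{\cC_2}f(z_1)g(z_2)\,\partial_1\partial_2\cV\,dz_1dz_2 .
\]
The first formula is \eqref{eq:mean}. The second is \eqref{eq:cov}, because
\[
-\partial_1\partial_2\log\Delta=\frac{w_1'w_2'}{(w_1-w_2)^2}-\frac1{(z_1-z_2)^2},
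\]
and the last term contributes nothing on disjoint contours.

\subsubsection{The event $\cE$}\label{sec:event}

The proof is now complete in the one-sample case, where no event was needed. Apply that case with $A=I$ to the first $k_0$ columns of $Y$. The ratio $y'=p/k_0$ tends to $y=2y_2/(1+y_2)<1$, and [F] holds trivially. Equations \eqref{eq:w} and \eqref{eq:um} reduce to $z=-1/\um+y'/(1+\um)$. Solving this quadratic shows that the centering measure is the Mar\v cenko--Pastur law on $[(1-\sqrt{y'})^2,(1+\sqrt{y'})^2]$, with no atom at $0$.

By Step 1, the smallest eigenvalue of $k_0^{-1}\sum_{j\le k_0}x_jx_j^*$ exceeds $\frac12(1-\sqrt y)^2$ with probability tending to one. Since $k_0/n_2\ge\frac12$ for large ${\bf n}$, we get $\Prob(\cE)\to1$ with $c=\frac14(1-\sqrt y)^2$. This proves Theorem~\ref{thm:clt}. \qed

\subsection{Proof of Proposition \ref{prop:supp}}

Fix a real $x\notin[c_1,c_2]$. By Lemma~\ref{lem:cont}(a), $|t+w(x)|$ is bounded away from zero for $t\in\supp H\setminus\{0\}$. By hypothesis, the functions $\tau_n(\omega)=\int_{(0,\infty)}t(t+\omega)^{-1}dH_p(t)$ are then analytic and converge uniformly on a disc about $w(x)$. As $b_2(x)\ne0$, the same holds, on a smaller disc, for
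\[
\omega\mapsto-\omega\,\frac{1-y_{n_1}\tau_n(\omega)}{1-y_{n_2}+y_{n_2}\tau_n(\omega)} .
\]
The limit of these maps is the local inverse of $w$. So for large ${\bf n}$ they have analytic inverses on a fixed disc about $x$, real on its real diameter.

Because $w_n\to w$ on $\Omega$, these inverses agree with $w_n$ on an open subset of the upper half-disc, and hence on all of it. Thus $\int u(u-z)^{-1}d\Un(u)=\tau_n(w_n(z))$ continues across the diameter with real values. By Stieltjes inversion, $\Un$ has no mass on the diameter, except possibly at $0$.

The same argument applies at $x=\infty$, in the variables $1/z$ and $1/\omega$. Compactness of $(\R\cup\{\infty\})\setminus(c_1-\varepsilon,c_2+\varepsilon)$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:id}}

Assumption [F] was not used in Lemma~\ref{lem:G} or in the proof that $\Prob(\cE)\to1$. Write $\simeq$ when the difference tends to $0$ in $L^2$, uniformly over non-random vectors $u,u'$ of bounded length. With the cut-off of Section~\ref{sec:eval}, the inverses are bounded, locally uniformly in $z\in\Omega$.

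We have $M_N=s^{-1}(AS_1A^*-zS_2)$ and $M_{n_2}=s\{(a_X/s)T+S_2\}$, where $a_X/s\to\um$. So \eqref{eq:G} gives
\begin{equation}\label{eq:iso}
u^*(AS_1A^*-zS_2)^{-1}u'\simeq-\frac{u^*Ru'}{z\um},\qquad u^*\mathcal Qu'\simeq\frac{u^*Ru'}{\um}.
\end{equation}
Deleting one column, chosen arbitrarily for each ${\bf n}$, gives a model with the same assumptions and limits. Hence \eqref{eq:iso} also holds for $\mathcal P_j$ and $\mathcal Q_j$, uniformly in $j$. Conditional expectation contracts $L^2$, so the averages defining $h_{v1}$ and $h$ differ from
\[
\frac{\Theta_{x,n}}{z_1z_2\um_1\um_2}\qquad\text{and}\qquad\frac{\Theta_{y,n}}{\um_1w_1\um_2w_2}
\]
by terms tending to zero in probability. Convergence on an arc extends to $\Omega_J^2$ by Montel's theorem and the identity theorem. This proves the two identities on the left, and shows that derivatives of the kernels converge too.

By \eqref{eq:iso}, $h_M(-1/\um)=-\um^{-3}\lim p^{-1}\sum_iR_{ii}[TR^2]_{ii}$. Since $(w_nR)'=w_n'TR^2$, the identity for $h_M$ follows from \eqref{eq:d}.

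For $h_{m1}$, the matrix $S_2\mathcal Q=I-\um T\mathcal Q$ is bounded and $\cF_{n_2}$-measurable. Summing \eqref{eq:step} over the columns of $X$ only, in the model with the first of them deleted, we may therefore replace $\mathcal P_1$ by $-\mathcal Q/z$ in $[A^*\mathcal P_1S_2\mathcal QA]_{ii}$. Now $(\um\mathcal Q)'=\um'\mathcal QS_2\mathcal Q$, and \eqref{eq:iso} may be differentiated by Cauchy's estimate. Thus
\[
\um'\,[A^*\mathcal P_1S_2\mathcal QA]_{ii}\simeq-\frac1z\frac d{dz}[A^*RA]_{ii}.
\]
Multiplying by $[A^*\mathcal P_1A]_{ii}\simeq-[A^*RA]_{ii}/(z\um)$ and averaging over $i$ gives $z^2\um\,\um'h_{m1}=\frac12\frac d{dz}\Theta_x(z,z)$. By \eqref{eq:d}, this is the remaining identity. \qed

\end{document}
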